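\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Nf}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\allowdisplaybreaks

\begin{document}
\title{The maximal leptogenesis yield with a dynamical seesaw scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the seesaw scale is generated spontaneously, right-handed neutrinos
annihilate in pairs and leptogenesis is suppressed. We ask how large the $B-L$
asymmetry can be if the Dirac Yukawa couplings are left completely free. We use
the momentum-averaged density matrix equations for up to three quasi-degenerate
neutrinos, with flavor and spectator effects and thermal initial conditions, and
prove two upper bounds that depend only on the annihilation rate. For
annihilation strength $A$, the asymmetry at a fixed temperature is at most of
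order $1/A$. At all temperatures it is at most of order $A^{-1/2}$, times a
known power of $\ln A$. Both bounds are reached, up to constant factors, by
couplings compatible with light neutrino data. For the one-flavor Boltzmann
equations we find the exact large-$A$ efficiency, uniformly in the washout
parameter. In the singlet majoron model with thermalized scalars, a heavy radial
mode and neutrino masses of a few hundred GeV, the lowest viable lepton number
breaking scale lies between about 0.9 and 4~TeV.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The type-I seesaw offers a common origin for neutrino masses and, through
leptogenesis~\cite{FY}, for the cosmic baryon asymmetry. The mass of its
right-handed (RH) neutrinos may itself come from the spontaneous breaking of
lepton number~\cite{CMP,SV}. In the simplest realization one has
\begin{equation}
 -\mathcal L_Y=\bar N_\alpha\lambda_{\alpha i}\ell_i\tilde H^\dagger
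 +\tfrac12 h_{\alpha\beta}\,\sigma\,\bar N_\alpha C\bar N_\beta^T+\text{H.c.}\ ,
 \qquad \sigma=\frac{u+\phi+iJ}{\sqrt2}\ ,
 \label{eq:lag}
\end{equation}
with $J$ the majoron and $\phi$ the radial mode. The coupling that gives the RH
neutrinos their mass $M=hu/\sqrt2$ also makes them annihilate in pairs. This
keeps them close to equilibrium and reduces the $B-L$ yield.

Gu and Sarkar~\cite{GS} required annihilations to be slow at $T=M$ and inferred
$u\gtrsim0.1\,(M^3M_{\rm Pl})^{1/4}\gtrsim10^5$~GeV. Aristizabal Sierra,
T\'ortola, Valle and Vicente~\cite{ATVV} integrated the one-flavor Boltzmann
equations numerically. They found that fast annihilations can be tolerated if
the CP asymmetry is large, and mapped the excluded region for a fixed washout
parameter, $\widetilde m_1=10^{-3}$~eV. Later studies added a time-dependent
mass~\cite{ST} and the evolution of the scalar abundances~\cite{Brune}. Resonant
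leptogenesis and leptogenesis from oscillations with singlet scalars were
considered in Refs.~\cite{Pilaftsis,CHR,FLW}. The closest analytic results
concern fermion triplets, which annihilate through gauge interactions. There the
efficiency has been estimated on either side of its maximum, which lies where
annihilations and inverse decays both matter~\cite{Hambye}.

These analyses use either particular Yukawa couplings or equations in which the
CP asymmetry is an overall factor. At low scales, however, the RH neutrinos are
usually quasi-degenerate and must be described by a density matrix. To our
knowledge no bound covering all Yukawa couplings has been available in that
case. There are two obstacles. The Yukawa rates can exceed the annihilation
rate, so they are not a perturbation. Moreover, pair annihilation does not relax
the whole density matrix. For example, it conserves the particle--antiparticle
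asymmetry of a pseudo-Dirac pair.

In this paper we prove such bounds and show that their dependence on the
annihilation rate is optimal. Section~\ref{sec:gen} states the assumptions and
the kinetic equations. In Sec.~\ref{sec:BmL} we derive the bounds, construct
couplings that reach them, and solve the equations of Ref.~\cite{ATVV} in the
limit of fast annihilations. Section~\ref{sec:majoron} applies the results to
the majoron model, and Sec.~\ref{sec:concl} contains our conclusions. No
numerical integration is used.

\section{Generalities}
\label{sec:gen}

We work under the following conditions.
\begin{enumerate}[$(A)$]
\item There are $\Nf\le3$ RH neutrinos with a common constant mass $M$, up to
splittings that matter only for oscillations. They are in kinetic equilibrium,
Maxwell--Boltzmann statistics is used, and $g_*$ is constant.
\item As in Ref.~\cite{ATVV}, the annihilation products are in equilibrium with
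the plasma, the Yukawa rates are kept at order $\lambda^2$, and $NN\to NN$
collisions are omitted.
\item At some initial $z_{\rm in}>0$, where $z=M/T$, the RH neutrinos are
thermal and all asymmetries vanish.
\end{enumerate}
Abundances are measured in units of $Y_0=Y_N^{\rm Eq}(z\to0)=45/(\pi^4g_*)$, and
a prime denotes $d/dz$. We define
\begin{equation}
 n(z)=\tfrac12z^2K_2(z)\ ,\qquad n'=-\tfrac12z^2K_1(z)\ ,\qquad
 a(z)=\frac{\gamma_S}{\mathsf sHz\,Y_0}\ ,
\end{equation}
where $\gamma_S$ is the annihilation reaction density of one RH neutrino species
and $\mathsf s$ is the entropy density.

Let $\rho\ge0$ be the $2\Nf\times2\Nf$ density matrix in generation and helicity
space, equal to $n$ times the identity in equilibrium. Let $\Delta_i$ be the
$L_i-B/3$ asymmetry, so that $Q=\sum_i\Delta_i=-Y_{\Delta_{B-L}}/Y_0$. With all
spectator processes in equilibrium, the combinations
$\mu_i=(\mu_{\ell_i}+\mu_H)/T$ are~\cite{NNRR}
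\begin{equation}
 \mu_i=\frac{\Delta_i}{\chi}+c\sum_{j\ne i}\Delta_j\ ,\qquad
 \chi=\frac{711}{257}\ ,\qquad c=\frac{20}{711}\ .
 \label{eq:spect}
\end{equation}
We add the matrix form of pair annihilation~\cite{SR} to the usual equations of
low-scale leptogenesis~\cite{GL,KST}. With $n_i^\pm=n(1\pm\mu_i)$ they read
\begin{align}
 \rho'&=-i[\mathcal H,\rho]-\frac12\sum_{i,\pm}\{\Gamma_i^\pm,\rho-n_i^\pm\}
 -\frac{a}{2n^2}\Tr_2\{S,\rho\otimes\rho-n^2\}-\sum_j[V_j,[V_j,\rho]]\ ,
 \label{eq:rho}\\
 \Delta_i'&=\frac12\sum_\pm\pm\Tr\left[\Gamma_i^\pm(\rho-n_i^\pm)\right]\ .
 \label{eq:Delta}
\end{align}
The matrices $\Gamma_i^\pm\ge0$ are the rates for converting an RH neutrino into
a lepton or an antilepton of flavor $i$. The Hermitian matrix $\mathcal H$
contains mass splittings and forward scattering, and the Hermitian $V_j$ allow
for elastic scattering on the plasma. The operator $S\ge0$ is the normalized
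squared annihilation amplitude on two-particle states. It is symmetric under
exchange of the particles, and its trace over the second one is $\Tr_2S=1$. For
unpolarized neutrinos in the model of Eq.~\eqref{eq:lag} the amplitude is
proportional to $\delta_{\alpha\beta}$, and the annihilation term is
\begin{equation}
 -\frac a{n^2}\left(\tfrac12\{\rho,\rho^T\}-n^2\right)\ .
 \label{eq:annunpol}
\end{equation}
Our upper bounds hold for \emph{arbitrary} continuous functions
$\mathcal H(z)$, $\Gamma_i^\pm(z)$, $V_j(z)$ and $S(z)$ with these properties.

Without Yukawa couplings $\rho$ stays proportional to the identity,
$\rho=\bar n$, where
\begin{equation}
 \bar n'=-\frac a{n^2}(\bar n^2-n^2)\ ,\qquad \bar n\equiv n(1+\delta)\ .
 \label{eq:nbar}
\end{equation}
Since $n$ decreases, $\delta\ge0$ and $\bar n$ is non-increasing. Let $a_0\le a$
be a smooth positive function such that $n\delta_0$ is non-decreasing, where
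\begin{equation}
 \delta_0=\frac{|n'|}{2a_0}\ .
 \label{eq:delta0}
\end{equation}
For $a_0=a$ this is the rate of change of $n$ divided by the relaxation rate due
to annihilations. Equation~\eqref{eq:nbar} gives
$(n\delta)'\le|n'|(1-\delta/\delta_0)$. Thus $n\delta$ cannot cross
$n\delta_0$, and
\begin{equation}
 0\le\delta\le\delta_0\ .
\end{equation}

By the \emph{fast annihilation limit} we mean that $a_0$ is a fixed function
multiplied by $A\to\infty$, with $n\delta_0\sim\text{const}\times z^P/A$ at
large $z$ for some $P>0$. One has $P=2$ for $s$-wave and $P=3$ for $p$-wave
annihilation. Define
\begin{equation}
 a_0(z_*)=1\ ,\qquad n_*=n(z_*)\ ,
\end{equation}
so that $z_*\simeq\frac12\ln A$ and $n_*\propto z_*^{P/2}A^{-1/2}$. Uniformly
for bounded $t=z-z_*$,
\begin{equation}
 \frac n{n_*}\to e^{-t}\ ,\qquad\frac{|n'|}{n_*}\to e^{-t}\ ,\qquad
 a_0\to e^{-2t}\ ,\qquad\frac{\delta_0}{n_*}\to\frac{e^t}2\ .
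 \label{eq:scaling}
\end{equation}

\section{The largest $B-L$ asymmetry}
\label{sec:BmL}

\subsection{Bounds for arbitrary Yukawa couplings}
\label{sec:bounds}

For $0\le\nu\le3$ introduce
\begin{equation}
 W=3\chi+\nu\ ,\qquad
 \kappa=1-4c(W-\chi)=\frac{97}{257}-\frac{80\,\nu}{711}>0\ ,\qquad
 C(\nu)=\frac{9\chi+6\nu}{\kappa}\ .
 \label{eq:C}
\end{equation}
Rounded upwards, $C=66,\,117,\,243,\,1076$ for $\nu=0,1,2,3$. Our main results
are the following.
\begin{itemize}
\item {\it Bound at a given temperature.} If $\delta_0(z)\le10^{-7}$, every
solution of Eqs.~\eqref{eq:rho} and \eqref{eq:Delta} obeys
\begin{equation}
 \sum_i|\Delta_i(z)|\le1.01\,C(\Nf)\,\delta_0(z)\ .
 \label{eq:bound1}
\end{equation}
If $n\delta_0/z^3$ is non-decreasing, $C(\Nf)$ can be replaced by $C(\Nf n(z))$.
\item {\it Bound at all temperatures.} In the fast annihilation limit, once $A$
exceeds a value independent of $\mathcal H$, $\Gamma_i^\pm$, $V_j$ and $S$,
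\begin{equation}
 \sup_z\sum_i|\Delta_i(z)|\le12.1\,\sqrt{\Nf}\;n_*\ .
 \label{eq:bound2}
\end{equation}
\end{itemize}
Both follow from a statement that involves no limit. In it $W$ and $\kappa$ are
evaluated at $\nu=\Nf\bar n(z)$.

\medskip
\noindent{\it Comparison principle.} Let $R(z)>0$ be a Lipschitz function on
$[z_{\rm in},z_1]$ such that
\begin{equation}
 \frac{\bar nR}{1+R}\ \text{is non-decreasing}\ ,\qquad
 \frac{\chi\kappa R}{2W}>(1+R)\,\delta+R^2\ .
 \label{eq:hyp}
\end{equation}
Then on this interval
\begin{equation}
 \sum_i|\Delta_i|\le B(z)\equiv3\chi R\left(1-\frac{3\chi}{2W}\right)\ ,\qquad
 \frac{\bar n}{1+R}\le\rho\le(1+R)\,\bar n\ .
 \label{eq:comp1}
\end{equation}
If at $z_1$ the inequality in Eq.~\eqref{eq:hyp} also holds with $\delta$
replaced by $c\nu$, then for all $z\ge z_1$
\begin{equation}
 \sum_i|\Delta_i(z)|\le B(z_1)+[1+R(z_1)]\,\nu(z_1)\ .
 \label{eq:comp2}
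\end{equation}

The proof uses two familiar devices: the instantaneous eigenbasis of $\rho$, as
in matrix $H$-theorems~\cite{FKMS}, and truncated norms of Kruzhkov's
type~\cite{Kruzhkov}. Our search for a rate-independent bound was guided by
Meshulam's theorem on the boundedness of successive
projections~\cite{Meshulam}, which is not used. There are five steps.

\medskip
\noindent{\it (i) Eigenvalues.} Since $\rho(z)$ is Hermitian and continuously
differentiable, its eigenvalues $\rho_p$ can be labeled so as to be continuously
differentiable. At each $z$ one has $\rho_p'=\bra p\rho'\ket p$ in a suitable
eigenbasis (Theorems II.5.4 and II.6.8 of Ref.~\cite{Kato}). The commutator with
$\mathcal H$ drops out, leaving
\begin{align}
 \rho_p'&=-\sum_{i,\pm}\Gamma_{ip}^\pm(\rho_p-n_i^\pm)
 -\frac a{n^2}\sum_qS_{pq}(\rho_p\rho_q-n^2)-\sum_qV_{pq}(\rho_p-\rho_q)\ ,
 \nonumber\\
 \Delta_i'&=\frac12\sum_{p,\pm}\pm\Gamma_{ip}^\pm(\rho_p-n_i^\pm)\ .
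 \label{eq:eig}
\end{align}
Here $\Gamma_{ip}^\pm=\bra p\Gamma_i^\pm\ket p$, $S_{pq}=\bra{pq}S\ket{pq}$ and
$V_{pq}=2\sum_j|\bra pV_j\ket q|^2$ are non-negative. The last two are
symmetric, and $\sum_qS_{pq}=1$.

\medskip
\noindent{\it (ii) The charge above a given level.} Write $y_+=\max(y,0)$. For
$x\ge0$ let
\begin{equation}
 U(x)=\sum_i\big(|\Delta_i|-\chi x\big)_+
 +\frac12\sum_p\left[\big(\rho_p-(1+x)\bar n\big)_+
 +\Big(\frac{\bar n}{1+x}-\rho_p\Big)_+\right]\ .
 \label{eq:U}
\end{equation}
This function is convex and non-increasing, with slope at least $-W$. It remains
convex when extended by $U(x)=U(0)-Wx$ for $x<0$. We compare it with a parabola:
\begin{equation}
 b(x)=\frac{(R-x)_+^2}{2\theta}\ ,\qquad\theta=\frac RW\ ,\qquad
 D(z)=\max_{x\in\mathbb R}\,[U(x)-b(x)]\ge0\ .
\end{equation}
The difference $U-b$ increases for $x<0$ and does not increase for $x>R$, so the
maximum is attained in $[0,R]$. By $(C)$, $D(z_{\rm in})=0$. For any set of $j$
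flavors, $\sum|\Delta_i|\le j\chi x+b(x)+D$. Choosing $x=R-j\chi\theta\ge0$ gives
\begin{equation}
 \sum_{j\ \text{flavors}}|\Delta_i|\le j\chi\theta\left(W-\tfrac12j\chi\right)+D\ .
 \label{eq:jflav}
\end{equation}
If $D=0$, the case $j=3$ and the relation $U(R)=0$ give Eq.~\eqref{eq:comp1}. It
remains to show that $D$ does not grow.

\medskip
\noindent{\it (iii) The maximizing level avoids the lepton chemical potentials.}
Let $x\in[0,R]$ maximize $U-b$. For every real $y$,
\begin{equation}
 U(x+y)\le U(x)+y\,\partial_xb+\frac{y^2}{2\theta}\ .
 \label{eq:touch}
\end{equation}
Being convex, $U$ is therefore differentiable at $x$, with
$\partial_xU=\partial_xb$. In particular, none of the arguments of the positive
parts in Eq.~\eqref{eq:U} vanishes at $x$.

The slope of $U$ jumps by at least $\chi$ at the point $|\Delta_i|/\chi$. Let
$l$ be the distance from $x$ to this point, and take a step $y$ of length
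$\chi\theta$ towards it. Convexity gives
$U(x+y)\ge U(x)+y\,\partial_xU+\chi(\chi\theta-l)$. Comparing with
Eq.~\eqref{eq:touch} we find
\begin{equation}
 \big|\,|\Delta_i|/\chi-x\,\big|=l\ge\tfrac12\chi\theta\ .
 \label{eq:gap}
\end{equation}
Equation~\eqref{eq:spect} and Eq.~\eqref{eq:jflav} with $j=2$ also give
$|\mu_i-\Delta_i/\chi|\le2c\chi\theta(W-\chi)+cD$. Put
$\psi_i=\operatorname{sgn}\Delta_i$ if $|\Delta_i|>\chi x$, and $\psi_i=0$
otherwise. Then
\begin{equation}
 \psi_i\mu_i\ge x+G\quad(\psi_i\ne0)\ ,\qquad
 |\mu_i|\le x-G\quad(\psi_i=0)\ ,\qquad G=\tfrac12\chi\kappa\theta-cD\ .
\end{equation}
Define the non-decreasing function $\psi(y)$ to be $+1$ above $(1+x)\bar n$,
$-1$ below $\bar n/(1+x)$, and zero in between. Divided by $n$, these two
thresholds differ from $1+x$ and $1-x$ by $(1+x)\delta$ and
$(\delta+x^2)/(1+x)$ respectively. Hence
\begin{equation}
 G>(1+R)\,\delta+R^2\quad\Longrightarrow\quad\psi(n_i^\pm)=\pm\psi_i\ .
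 \label{eq:match}
\end{equation}
By Eq.~\eqref{eq:hyp} and continuity, the premise holds on $[z_{\rm in},z_1]$
whenever $D$ is below some positive constant.

\medskip
\noindent{\it (iv) Evolution at the maximizing level.} Let $\psi_p=\psi(\rho_p)$
and $k=-\bar n'/\bar n\ge0$, and let $N_\pm$ count the eigenvalues with
$\psi_p=\pm1$. Differentiating $U$ at fixed $x$, and using
Eqs.~\eqref{eq:nbar}, \eqref{eq:eig} and \eqref{eq:match}, we obtain
\begin{align}
 \partial_zU={}&-\frac12\sum_{i,p,\pm}\Gamma_{ip}^\pm
 \left[\psi(\rho_p)-\psi(n_i^\pm)\right](\rho_p-n_i^\pm)
 -\frac14\sum_{p,q}V_{pq}(\psi_p-\psi_q)(\rho_p-\rho_q)\nonumber\\
 &-\frac a{4n^2}\sum_{p,q}S_{pq}(\psi_p+\psi_q)(\rho_p\rho_q-\bar n^2)
 +\frac{k\bar nx}2\left(N_++\frac{N_-}{1+x}\right)\ .
 \label{eq:dU}
\end{align}
The first two terms are non-positive because $\psi$ is monotonic, whatever the
size of the rates. The third is also non-positive. Indeed, if
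$\psi_p+\psi_q>0$, one eigenvalue exceeds $(1+x)\bar n$ and the other is at least
$\bar n/(1+x)$, so $\rho_p\rho_q>\bar n^2$. If $\psi_p+\psi_q<0$ the opposite
inequality follows in the same way.

Since $|\partial_xU|\ge\frac12\bar n[N_++N_-/(1+x)^2]$, the last term is at most
$kx(1+R)|\partial_xb|$. The first condition in Eq.~\eqref{eq:hyp} says that
$R'/R\ge k(1+R)$, and we also have $W'/W\ge-k$. Therefore
\begin{equation}
 \partial_zb=|\partial_xb|\left[\frac{R'}R\,\frac{R+x}2
 +\frac{W'}W\,\frac{R-x}2\right]\ge kx(1+R)|\partial_xb|\ge\partial_zU\ .
\end{equation}
The function $D$ is Lipschitz. Wherever $D$ and $R$ are differentiable,
$D'=\partial_z(U-b)$ at a maximizing $x$, because $D-(U-b)$ has a minimum in $z$
there. Thus $D'\le0$ almost everywhere while $D$ is small. Since $D$ starts at
zero it stays at zero, which proves Eq.~\eqref{eq:comp1}.

\medskip
\noindent{\it (v) Late times.} For $z\ge z_1$ we freeze $R$, $W$ and $\kappa$,
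and replace $\bar n$ by $n$ in Eq.~\eqref{eq:U}. At $z_1$ this raises $D$ by at
most $(1+R)\Nf(\bar n-n)$. Steps (ii) and (iii) now apply with $\delta=0$. The
three collision terms in Eq.~\eqref{eq:dU}, with $\bar n\to n$, are non-positive
as long as $G>R^2$. The motion of the thresholds contributes at most
$(1+R)\Nf|n'|$, and $\partial_zb=0$. Integrating, $D\le(1+R)\nu(z_1)$ as long as
$G>R^2$. The additional hypothesis at $z_1$ ensures that $G>R^2$ for all such
$D$, so the estimate never breaks down. Equation~\eqref{eq:jflav} then gives
Eq.~\eqref{eq:comp2}, and the comparison principle is proved.

\medskip
To obtain Eq.~\eqref{eq:bound1} at a point $z_1$, define $R$ by
\begin{equation}
 \frac{\bar nR}{1+R}\bigg|_z=(1+\varepsilon)
 \max_{[z_{\rm in},z]}\frac{2W}{\chi\kappa}\,n\delta_0\ ,\qquad
 \varepsilon=5\times10^4\,\delta_0(z_1)\le0.005\ .
 \label{eq:R}
\end{equation}
As $2W/(\chi\kappa)<205$, we have $R^2<4.3\times10^4\,\delta_0^2$, while
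$\chi\kappa R/(2W)\ge(1+\varepsilon)(1+R)\delta_0/(1+\delta_0)$. So
Eq.~\eqref{eq:hyp} holds, even with $\delta$ replaced by $\delta_0(1+\delta_0)$.
Using $\nu\le\Nf$ in Eqs.~\eqref{eq:R} and \eqref{eq:comp1} gives
Eq.~\eqref{eq:bound1}.

For the refined version, note that replacing $\bar n$ by $n$ in $\nu$ changes
$W/\kappa$ by a relative amount below $10^{-6}$. It then suffices to show that
$z^3W/\kappa$ increases for $\nu=\Nf n$, so that the maximum in
Eq.~\eqref{eq:R} lies at the endpoint. Because $zK_1(z)$ decreases,
$z|n'|\le2(1-n)$. Together with $\kappa>4c(\Nf-\nu)$ and $W>8$, this gives
\begin{equation}
 z\left(\ln\frac\kappa W\right)'=z|\nu'|\left(\frac{4c}\kappa+\frac1W\right)
 <2+\frac68<3\ .
\end{equation}

To obtain Eq.~\eqref{eq:bound2}, fix $z_1$ by $\delta_0(z_1)=c\,\Nf n(z_1)$.
Then $c\nu\le\delta_0(1+\delta_0)$ at $z_1$, so Eq.~\eqref{eq:comp2} applies, and
Eq.~\eqref{eq:scaling} gives $\delta_0(z_1)/n_*\to\sqrt{c\Nf/2}$. Since
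$z_1\to\infty$ and $n\delta_0$ grows as $z^P$, the maximum in Eq.~\eqref{eq:R} is
reached where $\nu\to0$. The right-hand side of Eq.~\eqref{eq:comp2}, divided by
$n_*$, therefore tends to
\begin{equation}
 \left[C(0)+\frac1c\right]\sqrt{\frac{c\Nf}2}=12.04\,\sqrt{\Nf}\ .
\end{equation}

\subsection{Couplings that reach the bounds}
\label{sec:example}

We now show that only the numerical constants in Eqs.~\eqref{eq:bound1} and
\eqref{eq:bound2} can be improved. Take $\Nf=3$, $a=a_0$, $V_j=0$ and the
annihilation term \eqref{eq:annunpol}. We use non-relativistic,
helicity-independent rates, so that $\rho$ is a $3\times3$ matrix. For any fixed
$z_0>z_{\rm in}$ there are couplings, consistent with the light neutrino masses
and mixings, for which
\begin{equation}
 \frac{Q(z_0)}{\delta_0(z_0)}\to\frac{79}{77}\qquad(A\to\infty)\ .
 \label{eq:attain}
\end{equation}
The same construction with $z_0=z_*$ gives $\liminf_{A\to\infty}\sup_z|Q|/n_*>0$.

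From a real orthonormal basis $e_{1,2,3}$ of generation space form
$\ket\pm=(e_1\pm ie_2)/\sqrt2$ and $\ket0=e_3$, with projectors $\Pi_\pm$ and
$\Pi_0$. The matrix $O=e^\xi\Pi_++e^{-\xi}\Pi_-+\Pi_0$ satisfies $O^TO=1$. If
$M_N$ is the RH mass matrix, the couplings $\lambda=M_N^{1/2}O\lambda_0$
therefore give the same light mass matrix, proportional to
$\lambda_0^T\lambda_0$, for every $\xi$~\cite{CI}. Large $\xi$ is the region of
approximate lepton number conservation, known to allow leptogenesis with three
neutrinos~\cite{DGK}. There $\Gamma_i^\pm=\Gamma\,[p_i\Pi_\pm+o(1)]$, with
$\sum_ip_i=1$ and all $p_i>0$ for generic $\lambda_0$.

The cyclic shift $Z=\ket+\bra0+\ket-\bra++\ket0\bra-$ obeys $Z^T=Z$. Hence
\begin{equation}
 \mathcal H=\tfrac i2\,\Gamma\,(Z-Z^\dagger)
\end{equation}
is real and symmetric, and represents ordinary mass splittings. For constant
widths and splittings $\Gamma(z)\propto zK_1/K_2$. We choose $\xi$ so that
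$\Gamma=2a/n$ at $z_0$.

Write $\rho=n(1+\delta_0X)$, $\mu_i=\delta_0\hat\mu_i$,
$\Delta_i=\delta_0\hat\Delta_i$ and $\tau=\Gamma(z_0)(z-z_0)$. By
Eqs.~\eqref{eq:comp1} and \eqref{eq:R}, $X$ and $\hat\mu_i$ are bounded uniformly
in $A$. By the kinetic equations so are their $\tau$ derivatives. Every sequence
$A\to\infty$ thus has a subsequence converging to a solution, bounded for all
real $\tau$, of
\begin{align}
 \frac{dX}{d\tau}&=1+\tfrac12[Z-Z^\dagger,X]-\tfrac12\{\Pi_++\Pi_-,X\}
 +\bar\mu\,(\Pi_+-\Pi_-)-\tfrac12(X+X^T)\ ,\label{eq:X}\\
 \frac{d\hat\Delta_i}{d\tau}&=n(z_0)\,p_i\,(X_{++}-X_{--}-2\hat\mu_i)\ ,
 \qquad\bar\mu=\sum_ip_i\hat\mu_i\ .\label{eq:Dhat}
\end{align}
For the homogeneous part of this system,
\begin{equation}
 \frac d{d\tau}\Big(n\Tr X^2+\sum_i\hat\mu_i\hat\Delta_i\Big)
 =-2n\Big[\sum_{i,\pm}p_i\big\|(X\mp\hat\mu_i)\ket\pm\big\|^2
 +\tfrac14\Tr(X+X^T)^2\Big]\ .
 \label{eq:lyap}
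\end{equation}
The quadratic form on the left is positive definite. The right-hand side
vanishes only if all $\hat\mu_i=\bar\mu$ and $X=\bar\mu(\Pi_+-\Pi_-)$. At such a
point $dX_{+-}/d\tau=\bar\mu$, so no nonzero trajectory stays in this set. The
linear system is therefore asymptotically stable, and its only solution bounded
for all $\tau$ is the stationary one.

To find it, take real entries $X_{\pm\pm}=x_1\pm x_2$, $X_{00}=x_3$,
$X_{+-}=x_4$ and $X_{0\pm}=x_5\pm x_6$. Transposition in the real basis reverses
the signs of $x_2$ and $x_6$. The right-hand side of Eq.~\eqref{eq:X} vanishes
when
\begin{gather}
 2x_1=1+x_6\ ,\qquad x_3=1-2x_6\ ,\qquad 2x_4=-3x_5=x_2-x_6\ ,\nonumber\\
 x_2-\bar\mu=x_5-x_4\ ,\qquad x_6=x_3-x_1+x_4-x_5\ .
\end{gather}
These equations give $x_6=(11+10\bar\mu)/87$ and
\begin{equation}
 X_{++}-X_{--}-2\bar\mu=\frac{10}{87}\,(1-7\bar\mu)\ .
 \label{eq:current}
\end{equation}
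Equation~\eqref{eq:Dhat} then fixes $\hat\mu_i=1/7$. For equal chemical
potentials Eq.~\eqref{eq:spect} gives $Q=\frac{79}{11}\mu_i$, and
Eq.~\eqref{eq:attain} follows.

For $z_0=z_*$, suppose that $\sup_z|Q|/n_*\to0$ along some sequence. On a small
interval around $t=0$, the bounded functions $\hat\mu_i$ now have bounded $t$
derivatives. Along a subsequence they converge uniformly and $X$ converges
weakly. Since $2a/n\to\infty$, the limit of $X$ solves the stationary version of
Eq.~\eqref{eq:X}, with the terms proportional to $\Gamma$ multiplied by $e^t$.
For given $\bar\mu$ this solution is unique, by the argument of
Eq.~\eqref{eq:lyap}. We may take the $p_i$ fixed. Differences between the $\mu_i$
are damped at the rate $\Gamma n\to2e^{-t}$, and the limiting $\Delta_i/n_*$ obey
a linear system with coefficients analytic in $t$, valid for all real $t$. As
$t\to+\infty$ one has $X_{++}-X_{--}=O(e^{-t})+O(\hat\mu)$. Rather than follow
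this system, it is simpler to use the freedom in the construction: replacing $Z$
by $Z^\dagger$, which exchanges $\ket+$ and $\ket-$ in $\mathcal H$, only
reverses the sign of $Q$, so we keep $Z$ and examine the flavor equations
directly. They read
\begin{equation}
 \frac{d}{dt}\frac{\Delta_i}{n_*}=4e^{-t}p_i\,\frac{\mu_N-\mu_i}{n_*}\ ,\qquad
 \mu_N\equiv\tfrac12\delta_0(X_{++}-X_{--})\ .
\end{equation}
If $Q/n_*\equiv0$ in the limit, summing over $i$ gives $\mu_N=\sum_ip_i\mu_i$,
and Eq.~\eqref{eq:spect} gives $\mu_i=\Delta_i/3$. Then
$\sum_i(\Delta_i/n_*)^2$ is non-increasing. By Eq.~\eqref{eq:bound1} it is
$O(e^{2t})$ as $t\to-\infty$, so it vanishes identically. Thus $\bar\mu=0$ and
$X_{++}=X_{--}$, which contradicts Eq.~\eqref{eq:current} at $t=0$.

\subsection{The efficiency in the one-flavor approximation}
\label{sec:oneflavor}

For the equations of Ref.~\cite{ATVV} the optimal constant can be found exactly.
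Put $Y_N/Y_0=n(1+\delta_N)$ and $Y_\ell^{\rm Eq}=Y_0$, and fix the sign of the
efficiency $\eta$ so that it is positive. The equations become
\begin{equation}
 [n(1+\delta_N)]'=-d\,\delta_N-a(2\delta_N+\delta_N^2)\ ,\qquad
 \eta'=d\left(\delta_N-\frac\eta2\right)\ ,\qquad d=Kz|n'|\ ,
 \label{eq:BE}
\end{equation}
where $K=\Gamma_{N_1}/H(T=M)$ is proportional to $\widetilde m_1$. We take
$a=a_0$ and the initial conditions $(C)$. In the fast annihilation limit the
final efficiency satisfies
\begin{equation}
 \sup_{K>0}\left|\frac{\eta(\infty)}{n_*}-F(y)\right|\to0\ ,\qquad
 F(y)=\sqrt y\,e^yE_1(y)\ ,\qquad y=\frac{d(z_*)^2}4\ ,
 \label{eq:F}
\end{equation}
with $E_1$ the exponential integral. The function $F$ is largest where
$e^yE_1(y)=2/(1+2y)$, at $y\simeq0.259$. Asymptotically, therefore,
\begin{equation}
 \max_K\eta(\infty)\simeq0.670\,n_*\ ,\qquad\text{reached at}\quad
 K\simeq\frac{1.02}{z_*n_*}\ .
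 \label{eq:etamax}
\end{equation}
This describes the transition between the two regimes of Ref.~\cite{Hambye}. The
limit is approached slowly, since Eq.~\eqref{eq:scaling} has corrections of
order $1/z_*$.

To prove Eq.~\eqref{eq:F}, note first that comparison with Eq.~\eqref{eq:nbar}
gives $0\le\delta_N\le\delta_0$. Since $\delta_0$ increases, it follows that
\begin{equation}
 0\le\eta(z)\le2\delta_0(z)\ ,\qquad
 \int_z^\infty d\,\delta_N\,d\tilde z\le n(z)[1+\delta_0(z)]\ .
 \label{eq:apriori}
\end{equation}
At $z=z_*$ these already imply $\eta(\infty)\le2n_*+n_*^2/2$ for every $K$, with
no limit taken. Next write
\begin{equation}
 \frac{\eta(\infty)}{n_*}=\int dt\;d(t)\,f(t)\,
 \exp\Big(-\frac12\int_t^\infty d(\tilde t)\,d\tilde t\Big)\ ,\qquad
 f=\frac{\delta_N}{n_*}\ .
 \label{eq:etaint}
\end{equation}
By Eqs.~\eqref{eq:apriori} and \eqref{eq:scaling}, the regions $t<-T$ and $t>T$
each contribute at most $e^{-T}+o(1)$, uniformly in $K$. It is enough to consider
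sequences along which $d(z_*)\to d_*\in[0,\infty]$.

If $d_*=\infty$, the exponential tends uniformly to zero on $[-T,T]$, while
$\int_{-T}^Td\,f\,dt\le e^T+o(1)$. The limit is then $0=F(\infty)$. If $d_*$ is
finite, we use the first of Eqs.~\eqref{eq:BE} in the form
\begin{equation}
 (nf)'=\frac{|n'|}{n_*}-(d+2a)f-a\,n_*f^2\ .
\end{equation}
On $[-T,T]$ the function $f$ is bounded and $nf\to0$ uniformly. Integration
against a test function shows that $f$ converges weakly to $1/(d_*+2e^{-t})$.
Inserting this in Eq.~\eqref{eq:etaint}, letting $T\to\infty$ and setting
$v=e^{-t}$, we find
\begin{equation}
 \frac{\eta(\infty)}{n_*}\to\int_0^\infty\frac{d_*\,e^{-d_*v/2}}{d_*+2v}\,dv
 =F(d_*^2/4)\ .
\end{equation}
As $F$ is continuous on $[0,\infty]$, the convergence is uniform in $K$.

\section{Application to the singlet majoron model}
\label{sec:majoron}

\subsection{An irreducible annihilation rate}

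The bounds require only a lower limit on $a$, so it is enough to keep the channel
$NN\to JJ$. This process has been considered before~\cite{GS,Brune}. We derive
its rate here in a form that isolates the dependence on the scalar potential.
With $g=M/u$, the tree-level amplitude from $N$ exchange and scalar exchange is
\begin{equation}
 \mathcal M=g^2\,\bar{\mathsf v}(p_2)\left[\frac\zeta M
 -\frac{\gamma\cdot k_1}{2p_1\cdot k_1}
 -\frac{\gamma\cdot k_2}{2p_1\cdot k_2}\right]\mathsf u(p_1)\ .
\end{equation}
For a single radial mode $\zeta=m_\phi^2/(m_\phi^2-s)$. Scalar mixing and widths
only change the complex function $\zeta(s)$. In the center-of-mass frame, with
neutrino velocity $\beta$ and scattering angle $\vartheta$,
\begin{equation}
 \sum_{\rm spins}|\mathcal M|^2=8g^4\left[\frac{\beta^2|\zeta|^2}{1-\beta^2}
 +(1-2\operatorname{Re}\zeta)\,
 \frac{\beta^2\cos^2\vartheta}{1-\beta^2\cos^2\vartheta}\right]\ .
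\end{equation}
The reduced cross section, including the factor $1/2$ for identical majorons, is
\begin{equation}
 \widehat\sigma=\frac{g^4\beta}{2\pi}\,\Phi\ ,\qquad
 \Phi=L_0|\zeta|^2+(1-2\operatorname{Re}\zeta)L_1\ ,\qquad
 L_0=\frac{\beta^2}{1-\beta^2}\ ,\qquad
 L_1=\frac{\operatorname{artanh}\beta}\beta-1\ .
\end{equation}
Comparing power series shows that $L_1\le L_0/3$. Minimizing over $\zeta$ then
gives
\begin{equation}
 \Phi\ge L_1-\frac{L_1^2}{L_0}\ge\frac23L_1\ .
\end{equation}
Thus no choice of scalar potential can switch the annihilation off.

The reaction density is
$\gamma_S=\frac T{64\pi^4}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,\widehat\sigma$. The
factor $1/2$ for identical neutrinos has canceled against the two neutrinos
removed in each reaction. Setting $\beta=\tanh r$ and integrating by parts,
\begin{equation}
 a=6Az^2\int_0^\infty dr\,K_2(2z\cosh r)\cosh^2r\,\frac{d(\beta\Phi)}{dr}\ ,
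 \qquad A=\frac{g^4M}{192\pi^3H(T=M)}\ .
\end{equation}
The product $\cosh^2r\,d(\beta\Phi)/dr$ equals $(\cosh2r-1)/3$ for
$\Phi=2L_1/3$. For a heavy radial mode, $\zeta=1$, it equals $(\cosh4r-1)/4$. The
identity
$K_\mu(z)K_\nu(z)=2\int_0^\infty K_{\mu+\nu}(2z\cosh r)\cosh[(\mu-\nu)r]\,dr$
then gives closed forms:
\begin{align}
 \text{any potential:}&\quad a\ge a_0=Az^2(K_0K_2-K_1^2)\ ,&
 n\delta_0&=\frac{z^2}{8Aw}\ ,\quad w=\frac{K_0}{K_1}-\frac{K_1}{K_2}\ ,
 \label{eq:any}\\
 \text{heavy }\phi:&\quad a=a_0=3AzK_1K_2\ ,&
 n\delta_0&=\frac{z^3}{24A}\ .
 \label{eq:heavy}
\end{align}
In the second case the refined form of Eq.~\eqref{eq:bound1} applies. In the
first, the Bessel recurrences give
\begin{equation}
 \left(\frac w{z^2}\right)'=-\frac1{z^2}
 \left(\frac{K_0}{K_1}+\frac{K_1}{K_2}\right)\left(\ln\frac{K_1}{K_2}\right)'\le0\ ,
\end{equation}
because the thermal average $\langle M/E\rangle=K_1/K_2$ increases with $z$. So
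$n\delta_0$ is non-decreasing, as required.

\subsection{The lowest lepton number breaking scale}

We take $g_*=106.75$ and $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$. We let sphalerons
decouple suddenly at $T_{\rm sph}=131.7$~GeV~\cite{DRT} and use the
symmetric-phase relation $|Y_{\Delta_B}|=\frac{28}{79}Y_0|Q|$. The observed value
$8.7\times10^{-11}$ then requires $|Q|=5.67\times10^{-8}$ at $z=M/T_{\rm sph}$,
and $A=9.07\times10^{11}g^4/z$. By Eq.~\eqref{eq:bound1}, leptogenesis fails for
all Yukawa couplings and splittings covered by $(A)$--$(C)$ if
\begin{equation}
 g^4>\frac{1.01\,C(3)\,z}{2.06\times10^5\,wK_2}\quad(\text{any potential})\ ,
 \qquad
 g^4>\frac{1.01\,C(3n)\,z^2}{6.17\times10^5\,K_2}\quad(\text{heavy }\phi)\ .
 \label{eq:excl}
\end{equation}
The condition $\delta_0\le10^{-7}$ holds throughout these regions. Conversely,
the couplings of Sec.~\ref{sec:example} give the observed asymmetry when $g^4$
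equals the second expression with $1.01\,C$ replaced by $79/77$. This uses the
limit \eqref{eq:attain}; in the cases considered here $a>10^4$.

\begin{table}[h]
\begin{tabular}{cc|cc|c|c}
\hline\hline
$M/T_{\rm sph}$ & $M$ [GeV] & \multicolumn{2}{c|}{excluded below} &
successful at & estimate of\\
 & & any potential & heavy $\phi$ & (heavy $\phi$) & Ref.~\cite{GS}\\
\hline
2 & 263  & 0.41 & 1.03 & 3.7 & 390\\
3 & 395  & 0.37 & 0.99 & 3.2 & 520\\
4 & 527  & 0.32 & 0.88 & 2.7 & 650\\
6 & 790  & --   & 0.63 & 1.8 & 880\\
8 & 1054 & --   & --   & 1.2 & 1100\\
\hline\hline
\end{tabular}
\caption{The lepton number breaking scale $u$, in TeV, for three quasi-degenerate
RH neutrinos. A dash means that Eq.~\eqref{eq:excl} would require $g>2$.}
\label{tab:u}
\end{table}

Table~\ref{tab:u} shows the outcome. For a heavy radial mode and
$M\simeq260$--$790$~GeV, the lowest viable $u$ is fixed to within a factor of
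about 3 to 4. It lies more than two orders of magnitude below the estimate of
Ref.~\cite{GS}. The successful points have $K=1/(z\delta_0)$, corresponding to
$\widetilde m_1$ of a few keV, far from the value used in the exclusion plots of
Ref.~\cite{ATVV}. Further channels, such as annihilation into Higgs doublets,
strengthen the exclusion and raise the successful value of $u$ by the fourth root
of the increase in $a$. An error in the sphaleron conversion also enters only
through its fourth root.

For larger masses, such that $M/T_{\rm sph}>z_*$, the relevant scale is instead
$n_*\simeq(z_*^3/12A)^{1/2}$. This exceeds $10^{-5}$ for $g\le1$, so
Eq.~\eqref{eq:bound2} excludes nothing there. In the one-flavor description,
Eq.~\eqref{eq:etamax} gives the largest efficiency as
$\eta\simeq0.19\,z_*^{3/2}A^{-1/2}$.

\section{Conclusions}
\label{sec:concl}

We have shown that pair annihilations limit the $B-L$ yield of up to three
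quasi-degenerate RH neutrinos in a way that no choice of Yukawa couplings, phases
or resonant splittings can overcome. At a fixed temperature the limit is
proportional to the ratio of the expansion rate to the annihilation rate. Over
the whole evolution it is proportional to the equilibrium abundance at the time
when $\gamma_S=\mathsf sHzY_0$. Both scalings are reached by couplings that fit
light neutrino data. In the one-flavor approximation the limiting efficiency is
known exactly, with maximum $0.670\,n_*$. For the majoron model these results
place the lowest viable breaking scale in the TeV range.

We have not determined the optimal constants in the density matrix bounds. The
results also rest on conditions $(A)$--$(C)$. In particular, the scalars must
follow the plasma to an accuracy of order $\delta_0$, which calls for a sizeable
Higgs portal coupling. If they do not, the efficiency can be
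larger~\cite{Brune}. Asymmetries created before the RH neutrinos thermalize, or
during the lepton number phase transition~\cite{ST}, are not constrained by our
analysis.

\begin{thebibliography}{99}
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, Phys. Lett. B
{\bf 98}, 265 (1981).
\bibitem{SV} J.~Schechter and J.~W.~F.~Valle, Phys. Rev. D {\bf 25}, 774 (1982).
\bibitem{GS} P.-H.~Gu and U.~Sarkar, Eur. Phys. J. C {\bf 71}, 1560 (2011)
[arXiv:0909.5468].
\bibitem{ATVV} D.~Aristizabal Sierra, M.~T\'ortola, J.~W.~F.~Valle and
A.~Vicente, arXiv:1405.4706.
\bibitem{ST} B.~Shuve and C.~Tamarit, arXiv:1704.01979.
\bibitem{Brune} T.~Brune, arXiv:2501.11529.
\bibitem{Pilaftsis} A.~Pilaftsis, Phys. Rev. D {\bf 78}, 013008 (2008)
[arXiv:0805.1677].
\bibitem{CHR} A.~Caputo, P.~Hern\'andez and N.~Rius, arXiv:1807.03309.
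\bibitem{FLW} O.~Fischer, M.~Lindner and S.~van der Woude, arXiv:2110.14499.
\bibitem{Hambye} T.~Hambye, New J. Phys. {\bf 14}, 125014 (2012)
[arXiv:1212.2888].
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, JHEP {\bf 01}, 164
(2006) [hep-ph/0601084].
\bibitem{SR} G.~Sigl and G.~Raffelt, Nucl. Phys. B {\bf 406}, 423 (1993).
\bibitem{GL} J.~Ghiglieri and M.~Laine, JHEP {\bf 05}, 132 (2017)
[arXiv:1703.06087].
\bibitem{KST} J.~Klari\'c, M.~Shaposhnikov and I.~Timiryasov, Phys. Rev. D
{\bf 104}, 055010 (2021) [arXiv:2103.16545].
\bibitem{FKMS} M.~L.~R.~F\"urst, M.~Kotulla, C.~B.~Mendl and H.~Spohn,
arXiv:1411.2576.
\bibitem{Kruzhkov} S.~N.~Kruzhkov, Math. USSR Sb. {\bf 10}, 217 (1970).
\bibitem{Meshulam} R.~Meshulam, Discrete Math. {\bf 154}, 307 (1996); see also
H.~H.~Bauschke and T.~T.~Tung, arXiv:2506.22553.
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed.
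(Springer, Berlin, 1976).
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).
\bibitem{DGK} M.~Drewes, Y.~Georis and J.~Klari\'c, Phys. Rev. Lett. {\bf 128},
051801 (2022).
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, Phys. Rev. Lett.
{\bf 113}, 141602 (2014) [arXiv:1404.3565].
\end{thebibliography}
\end{document}
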